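# The group of invariance of label-invariant models for contingency tables

Claude

*Autonomous unpublished manuscript*

**Abstract.** A model for contingency tables is label-invariant if it does not depend on how the levels of each factor are numbered. We describe the groups of invariance of these models, or equivalently the permutation groups containing a direct product of symmetric groups in product action. When every factor has at least five levels, each such group lies between a wreath product of alternating groups and a group of triangular permutations. Both are indexed by a unique poset, which is found by one test for each ordered pair of factors. For generic numbers of levels we list all the groups in terms of binary codes. We also show that a model determines its own factors up to triangular recoding. For log-linear models, hierarchical or not, we obtain the exact form of the group whenever no factor is binary. With three or four levels, affine reflection groups appear, including one of type $E_8$.

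*Math Subject Classification:* 62H17, 20B35, 05E18.

## 1 Introduction

The group of invariance of a model for contingency tables consists of the permutations of the cells that map the model onto itself. Aoki and Takemura [2] introduced it to describe Markov bases [7] by orbit representatives. The main difficulty in computing it is to exclude symmetries that are not visible from the definition of the model. Sei, Aoki and Takemura [13] overcame this for hierarchical models whose maximal marginal tables have distinct sizes and which have at most one binary factor. Their answer is a wreath product indexed by a poset. They conjectured that, under mild conditions, the only further generators needed are permutations of factors with equal numbers of levels.

In this paper we show that such a poset exists for every model that is unchanged by renumbering the levels, provided that no factor is binary. This includes non-hierarchical log-linear models, Bayesian networks, marginal independence models and latent class models. We use no equations of the model. Instead we study all groups $H$ with
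$$\operatorname{Sym}(X_1)\times\dots\times\operatorname{Sym}(X_m)\le H\le \operatorname{Sym}(X_1\times\dots\times X_m).$$

As an illustration, take any label-invariant model with at least five levels per factor. Let $c_{ij}$ cycle three levels of factor $j$ in those cells where factor $i$ is at level 1. If none of the $m(m-1)$ permutations $c_{ij}$ preserves the model, then Theorem 2 says that every symmetry merely renumbers levels and permutes factors. In general, the $c_{ij}$ that preserve the model define the poset. For hierarchical models this gives an amended form of the conjecture of [13] when all factors have at least five levels (Example 1).

Wreath products indexed by posets are studied in [3]. Anagnostopoulou-Merkouri, Bailey and Cameron [1] embed any transitive group preserving a poset block structure in such a product. That result bounds the group from above, whereas we also need a matching bound from below. Klin and Kovács [10] determine the automorphism groups of rational circulant graphs, a problem close to the log-linear case with pairwise coprime numbers of levels. Eberhard [8] and Eberhard and Muzychuk [9] treat related primitive association schemes with equal and sufficiently large numbers of levels. The form of Theorem 2 follows Borevich's theorem [5] on linear groups containing the diagonal matrices. The description by differentials in Theorem 1 is analogous to the groups with prescribed local action of Burger and Mozes [6]. We use the classification of finite simple groups only through a theorem of Li [11].

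Section 2 fixes notation and introduces triangular permutations. Section 3 states the main theorems. Section 4 collects the facts on permutation groups that we need, and Section 5 proves the main theorems. Section 6 derives explicit descriptions and gives examples. Section 7 discusses the remaining cases.

## 2 Preliminaries and a lemma on triangular permutations

### 2.1 Preliminaries on label-invariant models

Factor $j\in[m]$ has the set of levels $X_j=\{1,\dots,I_j\}$. **We assume $I_j\ge3$ throughout.** For $D\subset[m]$ put $X_D=\prod_{j\in D}X_j$. The set of cells is $X=X_{[m]}$, and $x_D$ is the projection of a cell $x$ to $X_D$. We write $o$ for $(1,\dots,1)$ and for its projections. The *$D$-cylinder* through $x$ is
$$Z_D(x)=\{y\in X\mid y_D=x_D\}.$$
A cylinder determines its set $D$.

Let $G^D=\prod_{j\in D}\operatorname{Sym}(X_j)$, acting on $X_D$ or on $X$, and let $G=G^{[m]}$. A cell as a subscript of a group denotes a stabilizer. A *level transposition* is a transposition of one $X_j$, regarded as an element of $G$. It fixes the fraction $(I_j-2)/I_j\ge1/3$ of the cells.

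A *model* is any subset $M\subset\mathbb R^X$. Its *group of invariance* is $\{g\in\operatorname{Sym}(X)\mid gM=M\}$. The model is *label-invariant* if this group contains $G$. Every group $H\ge G$ occurs: take for $M$ the $H$-orbit of a distribution with distinct entries.

A *log-linear model* is given by a linear subspace of $\mathbb R^X$. For $E\subset[m]$, let $N_E$ be the space of functions of $x_E$ whose sum over each coordinate in $E$ vanishes. These are pairwise non-isomorphic irreducible $G$-modules with sum $\mathbb R^X$. Hence the label-invariant log-linear models are the spaces
$$M_{\mathcal E}=\bigoplus_{E\in\mathcal E}N_E,$$
where $\mathcal E$ is any family of subsets of $[m]$. The model is hierarchical when $\mathcal E$ is a simplicial complex.

A permutation preserves a subspace if and only if it commutes with the orthogonal projection onto it. So the group $H$ of a log-linear model is *2-closed*: it contains every permutation that preserves each $H$-orbit on $X\times X$.

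### 2.2 Triangular permutations

A *factor poset* $\mathcal P$ is a partition of $[m]$ into classes, together with a partial order on the classes. As in [13], put
$$A(\rho)=\bigcup_{\tau>\rho}\tau,\qquad V(\rho)=\rho\cup A(\rho).$$
A set of factors is *ancestral* if it is a union, possibly empty, of sets $V(\rho)$. A $D$-cylinder is ancestral if $D$ is. We write $i\succeq j$ if $i\in V(\rho)$ for the class $\rho$ of $j$. Let $\operatorname{Aut}(\mathcal P)$ be the group of order automorphisms $\varphi$ with $|X_{\varphi\rho}|=|X_\rho|$ for all $\rho$.

A permutation $f$ of $X$ is *rigid* if
$$(fx)_{\varphi\rho}=f_\rho(x_\rho)\qquad(\rho\in\mathcal P)$$
for some $\varphi\in\operatorname{Aut}(\mathcal P)$ and bijections $f_\rho:X_\rho\to X_{\varphi\rho}$. We call the pair $(\varphi\rho,f_\rho)$ its *$\rho$-component*. The rigid permutations form a group $\operatorname{Rig}(\mathcal P)\ge G$.

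**Definition 1.** A map $g:X\to X$ is *triangular* if $gx=f_xx$, where each $f_x$ is rigid and the $\rho$-component of $f_x$ depends only on $x_{A(\rho)}$. We denote the poset automorphism of $f_x$ by $\varphi_x$ or $\varphi_x(g)$.

The *leading support* of a pair of cells is
$$\ell(x,y)=\{j\mid x_j\ne y_j\text{ and }x_{A(\rho)}=y_{A(\rho)}\text{ for the class }\rho\ni j\}.$$

**Lemma 1.** *Let $g$ be triangular.*

1. *$g$ is a permutation, and $gZ_D(x)=Z_{\varphi_xD}(gx)$ for ancestral $D$.*
2. *$g$ determines $f_x$, which we call its differential $d_xg$. The triangular permutations form a group $T(\mathcal P)$, and $d_x(gh)=d_{hx}g\cdot d_xh$.*
3. *$\ell(gx,gy)=\ell(f_xx,f_xy)$ for all $x,y$.*

*Proof.* By definition,
$$x_{A(\rho)}=y_{A(\rho)}\ \Longrightarrow\ (gy)_{\varphi_x\rho}=(f_xy)_{\varphi_x\rho}.\tag{1}$$
Let $D$ be ancestral. If $x_D=y_D$, apply (1) to every class in $D$. Otherwise apply it to a maximal class in $D$ on which $x$ and $y$ differ. We find that $x_D=y_D$ if and only if $gx$ and $gy$ agree on $\varphi_xD$. This proves part 1, with injectivity given by $D=[m]$.

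Taking $D=V(\rho)$ shows that $g$ determines $\varphi_x$, and then (1) determines $f_x$. For triangular $h$, part 1 shows that $x_{A(\rho)}$ determines the coordinates of $hx$ in $A(\varphi_x(h)\rho)$. Thus the family $d_{hx}g\cdot d_xh$ satisfies Definition 1, which proves part 2. Part 3 follows from (1) and part 1 with $D=A(\rho)$. ∎

A rigid permutation is its own differential. The group
$$W(\mathcal P)=\{g\in T(\mathcal P)\mid\varphi_x(g)=1\text{ for all }x\}$$
is the wreath product of the groups $\operatorname{Sym}(X_\rho)$ indexed by $\mathcal P$ [3]. Let $W^+(\mathcal P)$ be its subgroup in which all components of all differentials are even.

An *elementary* permutation permutes $X_\rho$ in the cells with one given value of $x_{A(\rho)}$ and does nothing else. Correcting one class at a time shows that $W(\mathcal P)$ is generated by elementary permutations, and $W^+(\mathcal P)$ by the even ones.

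## 3 Group of invariance of label-invariant models

We first describe the groups that can be attached to a single class.

**Definition 2.** A group $L$ with $G^\rho\le L\le\operatorname{Sym}(X_\rho)$ is *basic* if one of the following holds.

* (a) $|X_\rho|\ge5$ and $L\ge\operatorname{Alt}(X_\rho)$.
* (b) The factors in $\rho$ all have three levels, or all have four. After identifying each $X_j$ with $\mathbb F_3$ or $\mathbb F_2^2$, with level 1 as zero, we have $L=X_\rho\rtimes L_o$. Here $L_o$ is an irreducible linear group generated by reflections over $\mathbb F_3$, or by transvections over $\mathbb F_2$.

The linear groups in (b) are classified in [12, 14]. We do not need these lists.

**Theorem 1.** *Let $I_j\ge3$ for all $j$, and let $G\le H\le\operatorname{Sym}(X)$. There is a factor poset $\mathcal P$ with the following properties.*

1. *$H\le T(\mathcal P)$.*
2. *Pairs of cells with the same leading support lie in the same $H$-orbit.*
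3. *Let $F$ be the group generated by the differentials of the elements of $H$. The normal closure of $G$ in $F$ is $\prod_{\rho\in\mathcal P}L_\rho$, where each $L_\rho$ is basic.*

*If $H$ is 2-closed, in particular if it is the group of a log-linear model, then $F=H\cap\operatorname{Rig}(\mathcal P)$ and*
$$H=\{g\in T(\mathcal P)\mid d_xg\in F\text{ for all }x\in X\}.\tag{2}$$

For $i\ne j$, let $c_{ij}$ apply the cycle $(1\,2\,3)$ to $x_j$ when $x_i=1$, and fix all other cells.

**Theorem 2.** *Let $I_j\ge5$ for all $j$, and let $G\le H\le\operatorname{Sym}(X)$. There is a unique factor poset $\mathcal P$ such that*
$$W^+(\mathcal P)\le H\le T(\mathcal P).$$
*For $i\ne j$ we have $i\succeq j$ if and only if $c_{ij}\in H$. This poset also satisfies Theorem 1.*

Examples 4 and 5 show that the bound five is sharp, even for log-linear models.

## 4 Some basic facts on groups containing the level permutations

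Let $\Pi_D$ be the partition of $X$ into $([m]\setminus D)$-cylinders. Its blocks are copies of $X_D$.

**Lemma 2.** *If $Z\ne\emptyset$ and $G_xZ=Z$ for all $x\in Z$, then $Z$ is a cylinder. Every $G$-invariant partition is one of the $\Pi_D$.*

*Proof.* Let $D$ be the set of factors that are not constant on $Z$. For $j\in D$, the set $Z$ is preserved by the stabilizers in $\operatorname{Sym}(X_j)$ of two different levels. These generate $\operatorname{Sym}(X_j)$, since $I_j\ge3$. Hence $G^D$ preserves $Z$, and $Z$ is a block of $\Pi_D$. This applies to any block of a $G$-invariant partition. ∎

A basic group is primitive and has a unique minimal normal subgroup $S$, namely the alternating group or the group of translations.

**Lemma 3.** *For a basic group on $X_\rho$, the $S$-conjugates of $G^\rho_o$ generate a group containing $S$. Moreover $G^\rho\le SG^\rho_o$.*

*Proof.* In case (a), a nontrivial subgroup of $\operatorname{Sym}(X_\rho)$ normalized by $S$ contains $S$. Every level transposition is conjugate to one in $G^\rho_o$, and so has the same parity. In case (b), $G^\rho=SG^\rho_o$. The stabilizer of zero acts irreducibly and nontrivially on each $X_j$, so $[S,G^\rho_o]=S$. ∎

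We use the following part of Li's theorem [11, Theorem 1.1].

> *Let $L$ be a finite primitive group containing a regular abelian subgroup. Then either $L\le\operatorname{AGL}_d(p)$ in its natural action, with $p$ prime, or $L\le\operatorname{Sym}(\Sigma)\wr\operatorname{Sym}(l)$ in product action, with socle $T^l$. In the second case the nonabelian simple group $T$ acts on $\Sigma$ as $\operatorname{Alt}(\Sigma)$, as $\operatorname{PSL}_d(q)$ on projective points, or as one of $\operatorname{PSL}_2(11),M_{11},M_{12},M_{23}$, of degrees $11,11,12,23$.*

**Proposition 1.** *Let $\Lambda\ge G$ be primitive on $X$, and let $\Lambda^0$ be the normal closure of $G$ in $\Lambda$. There is a partition $\rho_1,\dots,\rho_b$ of $[m]$, trivially ordered, for which $\Lambda$ consists of rigid permutations and $\Lambda^0=\prod_sL_s$, with $L_s$ basic on $X_{\rho_s}$. Moreover $\Lambda^0_o$ is the normal closure of $G_o$ in $\Lambda_o$.*

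*Proof.* Let $\Pi_{\rho_1},\dots,\Pi_{\rho_b}$ be the minimal $\Lambda^0$-invariant partitions other than $\Pi_\emptyset$. They are permuted by $\Lambda$. Their meets are $\Lambda^0$-invariant, so the $\rho_s$ are disjoint. Their join is $\Lambda$-invariant, so the $\rho_s$ cover $[m]$. Taking joins of all but one of them shows that $\Lambda$ permutes the partitions by the values of $x_{\rho_s}$. Hence its elements are rigid.

Every conjugate of a level transposition therefore acts on a single $X_{\rho_s}$. Thus $\Lambda^0=\prod_sL_s$, and $L_s$ is generated by involutions fixing at least a third of the points. By minimality, $L_s$ is primitive. Write $L=L_s$, $\rho=\rho_s$ and $n=|X_\rho|$. The group $G^\rho$ contains a regular product of cyclic groups, so Li's theorem applies.

Suppose that $L$ is affine. The fixed set of a level transposition is a proper affine subspace, so $(I_j-2)/I_j$ is a negative power of $p$. Thus $(I_j,p)$ is $(3,3)$ for all $j\in\rho$, or $(4,2)$ for all $j\in\rho$. In the first case the sets $\{x_j=a\}$ are affine hyperplanes. In the second case the sets $\{x_j\in\{a,a'\}\}$ with $a\ne a'$ are affine hyperplanes. So the coordinate maps are affine, and the affine structure is that of Definition 2. The translations lie in $G^\rho$, and $L_o$ is irreducible by primitivity. Each generating involution fixes a hyperplane pointwise. Hence (b) holds.

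Suppose that $L$ is not affine. An element that permutes the coordinates of $\Sigma^l$ nontrivially fixes at most the fraction $1/|\Sigma|\le1/5$ of the points. So $L\le\operatorname{Sym}(\Sigma)^l$, and primitivity gives $l=1$. If $|\rho|=1$, then $L=\operatorname{Sym}(X_\rho)$. Otherwise $n\ge9$ is composite, which excludes degrees 11 and 23. If $T=M_{12}$, then $L=M_{12}$ and $n=3\cdot4$. One level transposition fixes six points, contrary to sharp 5-transitivity.

It remains to exclude $L\le\operatorname{P\Gamma L}_d(q)$. We claim that a nontrivial collineation $g$ fixes fewer than $n/2$ points. For $d=2$ it fixes at most $\sqrt q+1$ points, and $q\ge8$. For $d\ge3$, choose a moved point $v$. A line through $v$ with two fixed points must contain $gv$. Counting along the lines through $v$ gives at most $(n-1)/q+q-2<n/2$ fixed points.

It follows that $I_j=3$ for all $j\in\rho$, so $n=(q^d-1)/(q-1)$ is a power of 3. If $d\ge3$, Zsigmondy's theorem [15] gives a prime divisor of $n$ congruent to 1 modulo $d$, unless $n=63$. Both are impossible. If $d=2$, then $q=3^e-1$ is a power of 2, so $q=8$. But an involution of $\operatorname{P\Gamma L}_2(8)$ fixes one point, whereas a level transposition fixes three. Hence (a) holds.

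Finally, let $R$ be the normal closure of $G_o$ in $\Lambda_o$. Let $S$ be the product of the minimal normal subgroups of the $L_s$. Then $S$ is transitive and normal in $\Lambda$, so $\Lambda=S\Lambda_o$. By Lemma 3, the normal subgroup $SR$ contains $G$. Hence $R\le\Lambda^0_o\le S_oR$, and it suffices to show $S_o\le R$.

A class of type (b) contributes nothing to $S_o$. A class of type (a) contributes $\operatorname{Alt}(n-1)$, which normalizes $R$. For $n\ge6$ this group is simple, and it lies in $R$ because $1\ne G^\rho_o\le R$. For $n=5$ it already lies in $G^\rho_o$. ∎

The next lemma removes the effect of a permutation on all but two factors, however complicated that effect is.

**Lemma 4.** *Let $H\ge G$, $i\ne j$ and $I_j\ge5$. If some $h\in H$ satisfies $(hx)_{\{i,j\}}=(c_{ij}x)_{\{i,j\}}$ for all $x$, then $c_{ij}\in H$.*

*Proof.* Cut $X_{[m]\setminus\{i\}}$ into slices by the value of $x_j$. Let $Q$ be the group of all permutations of this set that permute the slices. The group $\tilde H=H\cap Q^{X_i}$ is invariant under permutations of the coordinates of $Q^{X_i}$. It contains $h=(h_1,h_2,\dots)$ and the diagonal copy of $\operatorname{Sym}(X_j)$. Put
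$$N=\{a\in Q\mid(a,a',1,\dots,1)\in\tilde H\text{ for some }a'\}.$$
This group is normalized by $\operatorname{Sym}(X_j)$. Comparing $h$ with its conjugate under the exchange of the first two coordinates gives $h_1h_2^{-1}\in N$. This element induces a 3-cycle on the slices. So $N$ induces at least $\operatorname{Alt}(X_j)$ on them.

Choose $a\in N$ taking slices $1,2,3$ to slices $3,4,5$. Let $t=(1\,2\,3)\in\operatorname{Sym}(X_j)\le Q$ and $u=ata^{-1}$. Both have order three. The element $t$ moves only points in slices $1,2,3$, and $u$ moves only points in slices $3,4,5$. Hence each nontrivial orbit of $\langle t,u\rangle$ has one point in each of these five slices, and $t,u$ act on it as $(1\,2\,3),(3\,4\,5)$. Thus $\langle t,u\rangle\cong\operatorname{Alt}(5)$.

Now $1\ne ut^{-1}\in N$, and both $t$ and $u$ normalize $N$. By simplicity $t\in N$, so $\operatorname{Alt}(X_j)\le N$. For $a,a'\in\operatorname{Alt}(X_j)$, the group $\tilde H$ therefore contains elements $(a,*,1,1,\dots)$ and $(a',1,*,1,\dots)$. Their commutator is $([a,a'],1,1,\dots)$. Since $\operatorname{Alt}(X_j)$ is perfect, $c_{ij}\in H$. ∎

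**Lemma 5.** *Let all $I_j\ge5$. If $H\ge G$ contains $c_{ij}$ whenever $i\ne j$ and $i\succeq j$, then $H\ge W^+(\mathcal P)$.*

*Proof.* Let $j\in\rho$ and $i\in V(\rho)\setminus\{j\}$. The $G$-conjugates of $c_{ij}$ give $\operatorname{Alt}(X_j)$ acting under any single condition $x_i=a$. As in Barrington's argument [4], commutators give $\operatorname{Alt}(X_j)$ acting under any conjunction of such conditions.

Thus, for each fixed value of $x_{A(\rho)}$, we obtain the alternating group on each axis-parallel line of $X_\rho$. These lines form a connected family, so their alternating groups generate $\operatorname{Alt}(X_\rho)$. Hence $H$ contains all even elementary permutations. ∎

## 5 A proof of the main theorems

Let $R$ be the normal closure of $G_o$ in $H_o$. We prove the following statement by induction on $m$, starting from the trivial case $m=0$.

**Proposition 2.** *There is a factor poset satisfying parts 1 and 3 of Theorem 1 such that*

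* (i) *cells $x,x'$ with $\ell(o,x)=\ell(o,x')$ lie in the same $R$-orbit;*
* (ii) *$d_o(R)=\prod_\rho(L_\rho)_o$.*

We first record a consequence, which will be applied to a smaller table.

**Lemma 6.** *Suppose that $H$ and $\mathcal P$ satisfy Proposition 2. If $R$ preserves $Z_C(o)$, then $C$ is ancestral.*

*Proof.* Let $j\in C$ have class $\tau$. Suppose that $i\in A(\tau)\setminus C$. Let $y$ differ from $o$ exactly in $i$, and let $y'$ differ from $o$ exactly in $i$ and $j$. Both have leading support $\{i\}$ relative to $o$, but only $y$ lies in $Z_C(o)$. This contradicts (i), so $A(\tau)\subset C$.

Apply (1) and (ii) to cells that equal $o$ outside $\tau$. It follows that $(L_\tau)_o$ preserves $\{u\in X_\tau\mid u_{C\cap\tau}=o\}$. Since $L_\tau=G^\tau(L_\tau)_o$, the images of this set under $L_\tau$ form a partition. It has more than one block because $j\in C\cap\tau$. Primitivity gives $\tau\subset C$. ∎

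*Proof of Proposition 2.*

**Step 1: a minimal block.** Choose a minimal nonempty $B\subset[m]$ such that $\Pi_B$ is $H$-invariant. Write $X=X_B\times Y$ and
$$h(z,y)=(h_yz,\bar hy).$$
The group $\Lambda=\{h_o\mid h\in H,\ \bar ho=o\}$ contains $G^B$. It is primitive by Lemma 2 and the choice of $B$. The group $G^{[m]\setminus B}$ is transitive on $Y$ and does not change $z$. Multiplying $h$ on both sides by its elements shows that every $h_y$ lies in $\Lambda$.

Proposition 1 gives classes $\rho_1,\dots,\rho_b$ partitioning $B$, and basic groups $L_s$ with $\Lambda^0=\prod_sL_s$. The induction hypothesis gives a poset $\bar{\mathcal P}$ for the group $\bar H$ induced on $Y$. The group $H_o$ maps onto both $\Lambda_o$ and $\bar H_o$. Hence $R$ maps onto $\bar R$, the corresponding subgroup of $\bar H_o$.

**Step 2: the ancestors of $\rho_s$.** Let $K$ be the normal closure of $G^B$ in $H$. It acts trivially on $Y$. For each $y$, the map $k\mapsto k_y$ sends $K$ onto $\Lambda^0$. Denote its components by $\pi_{s,y}:K\to L_s$.

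For fixed $s$, the relation $\ker\pi_{s,y}=\ker\pi_{s,y'}$ is a $G^{[m]\setminus B}$-invariant equivalence relation on $Y$. By Lemma 2 it is the relation $y_{C_s}=y'_{C_s}$ for some $C_s\subset[m]\setminus B$. We claim that
$$y_{C_s}=y'_{C_s}\ \Longrightarrow\ \pi_{s,y}=\pi_{s,y'}.\tag{3}$$

Indeed, $\pi_{s,y'}=\alpha_{y,y'}\pi_{s,y}$ for a unique automorphism $\alpha_{y,y'}$ of $L_s$. Conjugation by $g\in G^{[m]\setminus B}$ gives $\alpha_{gy,gy'}=\alpha_{y,y'}$. Suppose that $y,y'$ differ in only one coordinate, and let $y''$ take a third level there. The pairs $(y,y')$, $(y',y'')$ and $(y,y'')$ give the same automorphism $\alpha$. Therefore $\alpha^2=\alpha$, so $\alpha=1$. Changing one coordinate at a time proves (3).

**Step 3: triangularity.** The group $H$ permutes the sets
$$\Omega(s,y,u)=\{(z,y)\mid z_{\rho_s}=u\}.$$
The stabilizer of such a set in $K$ is $\pi_{s,y}^{-1}((L_s)_u)$. We claim that $\Omega(s,y,u)$ and $\Omega(s',y',u')$ have the same stabilizer exactly when $s=s'$, $y_{C_s}=y'_{C_s}$ and $u=u'$.

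One direction is (3). For the other, equal stabilizers have equal cores in $K$, so $\ker\pi_{s,y}=\ker\pi_{s',y'}$. Considering $G^{\rho_s}$ gives $s=s'$, and hence $y_{C_s}=y'_{C_s}$. Then (3) gives $(L_s)_u=(L_s)_{u'}$. As $G^{\rho_s}_u$ fixes only $u$, we have $u=u'$.

Since $K$ is normal in $H$, equality of these stabilizers is preserved by $H$. Consequently, for every $h\in H$:

* (A) the $\rho_s$-component of $h_y$ depends only on $y_{C_s}$;
* (B) if $h_y$ sends $\rho_s$ to $\rho_{s'}$, then $\bar hZ_{C_s}(y)=Z_{C_{s'}}(\bar hy)$.

By (B), $\bar H_o$ permutes the cylinders $Z_{C_s}(o)$. The level permutations fixing $o$ preserve each of them, and therefore so does $\bar R$. By Lemma 6, every $C_s$ is ancestral in $\bar{\mathcal P}$.

Define $\mathcal P$ by adjoining the $\rho_s$ to $\bar{\mathcal P}$ as minimal classes, with $A(\rho_s)=C_s$. Lemma 1 and (B) give $\varphi_y(\bar h)C_s=C_{s'}$. Thus $h_y\times d_y\bar h$ is rigid for $\mathcal P$. Together with (A), this shows that $h$ is triangular and
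$$d_{(z,y)}h=h_y\times d_y\bar h.$$

The group $F$ is a subdirect product of $\Lambda$ and the corresponding group $\bar F$ for $\bar H$. It contains $G=G^B\times G^{[m]\setminus B}$. So the normal closure of $G$ in $F$ is the product of the two normal closures, which proves part 3 of Theorem 1. Likewise $d_o(H_o)$ is a subdirect product of $\Lambda_o$ and $d_o(\bar H_o)$. The last assertion of Proposition 1 then gives (ii).

**Step 4: the orbits of $R$.** Let $x=(z,y)$ and $x'=(z',y')$ satisfy $\ell(o,x)=\ell(o,x')$. By induction there is $r\in R$ with $\bar ry=y'$. Since $\bar R$ preserves each $Z_{C_s}(o)$, we can put
$$J=\{s\mid y_{C_s}=o\}=\{s\mid y'_{C_s}=o\}.$$

For $s\in J$, the points $z_{\rho_s}$ and $z'_{\rho_s}$ differ from $o$ in the same factors. So they lie in one $(L_s)_o$-orbit. By (A) and (ii), that orbit also contains $(rx)_{\rho_s}$. The normal closure of $G^B_o$ in $H_o$ lies in $R\cap K$, and it induces $\prod_s(L_s)_o$ over $o\in Y$. By (3), one of its elements moves $rx$ to a cell over $y'$ that agrees with $x'$ on all $\rho_s$ with $s\in J$.

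Now let $s\notin J$ and $k\in\ker\pi_{s,o}$. There is $g\in G^{B\setminus\rho_s}$ with $gk\in H_o$. The group $kG^{\rho_s}_ok^{-1}$ changes only the coordinate $x_{\rho_s}$, in a way that depends only on $x_{\rho_s}$ and the point of $Y$. It therefore commutes with $g$, and
$$kG^{\rho_s}_ok^{-1}=(gk)G^{\rho_s}_o(gk)^{-1}\le R.$$
The kernels of $\pi_{s,o}$ and $\pi_{s,y'}$ are distinct and have the same index. Hence $\pi_{s,y'}(\ker\pi_{s,o})$ is a nontrivial normal subgroup of $L_s$. By Lemma 3, the displayed subgroups generate a group that is transitive on $X_{\rho_s}$ over $y'$. It changes no other coordinate. We can thus correct the remaining coordinates one by one, which proves (i). ∎

*Proof of Theorem 1.* The group $G$ is transitive and preserves leading supports, so part 2 follows from (i). Assume now that $H$ is 2-closed, and write $\sim$ for lying in the same $H$-orbit on pairs.

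Let $g\in T(\mathcal P)$ have all its differentials $f_x$ in $H$. By Lemma 1 and part 2,
$$(gx,gy)\sim(f_xx,f_xy)\sim(x,y).$$
Hence $g\in H$.

Conversely, let $f=d_wh$ with $h\in H$ and $w\in X$. Given $x,y$, let $\mathcal A$ be the antichain of maximal classes on which they differ. Define $x',y'$ to agree with $x,y$ respectively on $\mathcal A$, and with $w$ elsewhere. Then $\ell(x',y')=\ell(x,y)$. For $\rho\in\mathcal A$ we have $x'_{A(\rho)}=w_{A(\rho)}$, so $d_{x'}h$ and $f$ have the same $\rho$-component. Lemma 1 gives
$$\ell(hx',hy')=\ell(fx',fy')=\ell(fx,fy).$$
Thus $(fx,fy)\sim(hx',hy')\sim(x',y')\sim(x,y)$, and $f\in H$. This proves $F=H\cap\operatorname{Rig}(\mathcal P)$ and (2). ∎

*Proof of Theorem 2.* We show by the same induction that the poset constructed above has $c_{ij}\in H$ whenever $i\ne j$ and $i\succeq j$. If $j\notin B$, then $i\notin B$, and $c_{ij}\in\bar H$ by induction. Lemma 4 gives $c_{ij}\in H$.

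For $j\in B$ we use a standard argument on subdirect products. All the $L_s$ are now of type (a). Index the distinct maps $\pi_{s,y}$ by $\alpha=(s,y_{C_s})$. For $\beta\ne\alpha$, the group $\pi_\alpha(\ker\pi_\beta)$ is nontrivial. If the first indices agree, this holds because the kernels are distinct and of equal index. Otherwise it holds because $G^{\rho_s}\le\ker\pi_\beta$. Being normal in $L_s$, this group contains $\operatorname{Alt}(X_{\rho_s})$.

An iterated commutator of the groups $\ker\pi_\beta$, $\beta\ne\alpha$, lies in their intersection. Its image under $\pi_\alpha$ still contains the perfect group $\operatorname{Alt}(X_{\rho_s})$. Hence $K$ contains all even elementary permutations of the class $\rho_s$. It therefore contains the required $c_{ij}$, and Lemma 5 gives $W^+(\mathcal P)\le H$.

For uniqueness, take any poset with $W^+(\mathcal P)\le H\le T(\mathcal P)$. If $i\succeq j$, then $c_{ij}\in W^+(\mathcal P)$. Otherwise $i\notin V(\rho)$ for the class $\rho$ of $j$. On $c_{ij}Z_{V(\rho)}(o)$, the pair $(x_i,x_j)$ then takes the values $(1,2)$ and $(2,1)$ but not $(1,1)$. So this set is not a cylinder, and $c_{ij}\notin T(\mathcal P)$. Thus $H$ determines $\succeq$, and hence $\mathcal P$. ∎

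## 6 Explicit descriptions by the factor poset

Except in Examples 4 and 5, every factor in this section has at least five levels.

We first list the groups between $W^+=W^+(\mathcal P)$ and $W=W(\mathcal P)$. Let $U_\rho$ be the space of $\mathbb F_2$-valued functions of $x_{A(\rho)}$, and put $U=\bigoplus_\rho U_\rho$. The group $W$ acts on $U$ by $v\mapsto v\circ w$. Let $\sigma(w)\in U$ record the parities of the components of $d_xw$. The map $\sigma:W\to U$ is surjective, and
$$\sigma(gh)=\sigma(g)\circ h+\sigma(h).\tag{4}$$
In particular, its fibers are the cosets $W^+h$.

**Theorem 3.** *The map $H\mapsto\sigma(H)$ is a bijection from the groups between $W^+$ and $W$ to the $W$-invariant subspaces of $U$.*

*If the $2^m$ numbers $|X_D|$ are distinct, then the groups containing $G$ correspond bijectively to the pairs $(\mathcal P,S)$, where $\mathcal P$ is a factor poset and $S\supset\sigma(G)$ is a $W(\mathcal P)$-invariant subspace.*

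*Proof.* By (4), the preimage of an invariant subspace is a group. Conversely, let $W^+\le H\le W$ and $S=\sigma(H)$. Then $H=\sigma^{-1}(S)$, and $S$ is a $W^+$-invariant set. We must show that it is a $W$-invariant subspace.

Permutation matrices over $\mathbb F_2$ satisfy
$$(1\,2)=1+(1\,2\,3)+(1\,3\,2)+(1\,3)(4\,5)+(2\,3)(4\,5).\tag{5}$$
The number of terms on the right is odd. So the identity also holds for the elementary permutations with a common class and a common ancestor value. Hence every $W^+$-invariant subspace of $U$ is $W$-invariant.

Number the classes $\rho_1,\rho_2,\dots$ so that lower classes come first. Let $W_k\le W$ consist of the elements whose components beyond $\rho_k$ are trivial. Put $U_k=\bigoplus_{s\le k}U_{\rho_s}$ and
$$S_k=S\cap U_k=\sigma(H\cap W_k).$$
Assume inductively that $S_{k-1}$ is an invariant subspace, starting with $S_0=0$. Then (4) gives $S_k+S_{k-1}=S_k$.

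Let $v=\sigma(h)$ with $h\in H\cap W_k$, and let $a\in W^+\cap W_k$. By (4),
$$v\circ a=\sigma(ha)=\sigma(hah^{-1})\circ h+v.$$
Since $a$ does not change $x_{A(\rho_k)}$, the vectors $v\circ a$ and $v$ have the same part in $U_{\rho_k}$. Thus $\sigma(hah^{-1})\in S_{k-1}$, and $v\circ a\equiv v\pmod{S_{k-1}}$. By (5), the same congruence holds for the elementary transpositions in $W_k$, and hence for all of $W_k$.

Now (4) gives $\sigma(g)+\sigma(h)\equiv\sigma(gh)\pmod{S_{k-1}}$ for $g,h\in H\cap W_k$. So $S_k$ is a subspace. It is $W^+$-invariant and hence $W$-invariant, which completes the induction.

If the numbers $|X_D|$ are distinct, then $T(\mathcal P)=W(\mathcal P)$ for every $\mathcal P$. The second assertion follows from Theorem 2. ∎

Next we show that the poset can be recovered from the model even when the product structure of the cells is forgotten. By the poset of a model we mean the poset that Theorem 2 attaches to its group of invariance.

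**Theorem 4.** *Let $M$ and $M'$ be label-invariant models on tables $X$ and $X'$, with posets $\mathcal P$ and $\mathcal P'$. Every bijection $u:X\to X'$ carrying $M$ onto $M'$ is triangular. That is, there are order isomorphisms $\varphi_x:\mathcal P\to\mathcal P'$ and bijections $f_{\rho,x}:X_\rho\to X'_{\varphi_x\rho}$ with*
$$(ux)_{\varphi_x\rho}=f_{\rho,x}(x_\rho),$$
*where $\varphi_x\rho$ and $f_{\rho,x}$ depend only on $x_{A(\rho)}$.*

*Proof.* Identify $X'$ with $X$ through $u$. The common group of invariance $H$ then contains both groups of level permutations, $G$ and $G'$.

Let $t$ be a level transposition of $G'$, and consider $\varphi_y(t)\in\operatorname{Aut}(\mathcal P)$ at its fixed cells $y$. The centralizer of $t$ in $G'$ is transitive on these cells. By Lemma 1, these automorphisms are therefore conjugate. We claim that they are trivial.

Reveal a uniformly random cell $y$ class by class, with higher classes first. The event that $\rho$ is the first class moved by $\varphi_y(t)$ is determined before $y_\rho$ is revealed. So is the $\rho$-component $(\tau,f_\rho)$ of $d_yt$. On this event $\tau$ comes after $\rho$, and $ty=y$ forces $y_\tau=f_\rho(y_\rho)$. This has conditional probability at most $1/5$. So at most one fifth of all cells are fixed and have $\varphi_y(t)\ne1$. Since $t$ fixes at least three fifths of the cells, the claim follows.

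Thus $G'_x$, and hence its normal closure in $H_x$, lies in the kernel of $\varphi_x:H_x\to\operatorname{Aut}(\mathcal P)$. It follows that each $\mathcal P$-ancestral cylinder is preserved by this normal closure at each of its cells $x$. By Lemmas 2 and 6 applied to $X'$, it is a $\mathcal P'$-ancestral cylinder. By symmetry, the two posets have the same ancestral cylinders.

The cylinders through $x$ now give an isomorphism between the two lattices of ancestral sets. The join-irreducible elements are the sets $V(\rho)$, and $V(\rho)$ covers only $A(\rho)$. So we obtain a poset isomorphism $\varphi_x$ under which $V(\rho)$ and $A(\rho)$ correspond to $V(\varphi_x\rho)$ and $A(\varphi_x\rho)$.

Partition $Z=Z_{A(\rho)}(x)$ into its $V(\rho)$-cylinders. Each part is cut out of $Z$ by fixing the coordinate of one class of $\mathcal P'$. Two parts that fix different classes would meet without being equal. Hence all parts fix the same class, and the partition defines the required bijection. ∎

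For log-linear models the whole group can be read off from the interaction terms.

**Corollary 1.** *The poset of $M_{\mathcal E}$ is given, for $i\ne j$, by*
$$i\succeq j\iff\bigl(E\cup\{i\}\in\mathcal E\Leftrightarrow E\setminus\{i\}\in\mathcal E\bigr)\text{ for all }E\ni j.\tag{6}$$
*Let $\Gamma\le\operatorname{Aut}(\mathcal P)$ be the stabilizer of the family of ancestral members of $\mathcal E$. The group of invariance of $M_{\mathcal E}$ is*
$$\{g\in T(\mathcal P)\mid\varphi_x(g)\in\Gamma\text{ for all }x\}.$$

*Proof.* On functions of $(x_i,x_j)$, the permutation $c_{ij}$ preserves $N_\emptyset$, $N_{\{i\}}$ and $N_{\{j\}}\oplus N_{\{i,j\}}$. It does not preserve $N_{\{j\}}$. Being orthogonal, it does not preserve $N_{\{i,j\}}$ either. Tensoring with the spaces $N_E$ of the other factors shows that $c_{ij}$ preserves $M_{\mathcal E}$ exactly under the condition in (6).

By (6), a set belongs to $\mathcal E$ if and only if the smallest ancestral set containing it does. For ancestral $D$, let $N^D$ be the space of functions of $x_D$ that are orthogonal to the functions of $x_{D'}$ for all ancestral $D'\subsetneq D$. Then $M_{\mathcal E}$ is the sum of the nonzero orthogonal spaces $N^D$ over ancestral $D\in\mathcal E$. A rigid permutation with poset automorphism $\varphi$ maps $N^D$ onto $N^{\varphi D}$. So it preserves the model exactly when $\varphi\in\Gamma$. Now apply (2). ∎

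**Example 1 (hierarchical models).** For a simplicial complex, (6) says that every facet containing $j$ contains $i$. Thus $\mathcal P$ is the pseudofactor poset of [13], and $\Gamma$ consists of its size-preserving automorphisms that permute the facets. If the marginal tables of the facets have distinct sizes, then $\Gamma=1$ and we recover $W(\mathcal P)$.

For the facets $\{1,3\},\{2,3\}$ with $I_1=I_2$, the group contains the permutation that exchanges $x_1$ and $x_2$ only when $x_3=1$. Here $\varphi_x$ is not constant, whereas it is constant for every product of elements of $W(\mathcal P)$ and model-preserving permutations of factors. So the conjecture of [13] must be amended to allow $\varphi_x$ to vary.

**Example 2 (latent class models).** Consider the mixtures of $\kappa$ product distributions, where $\kappa<\min_jI_j$. Take such a mixture whose $(i,j)$-marginal matrix has nonzero rows proportional to $e_1,e_1,e_3,\dots,e_{\kappa+1}$, in this order from row 1. The permutation $c_{ij}$ raises the rank of this matrix to $\kappa+1$. Hence every test fails. The group is generated by $G$ and the permutations of factors with equal numbers of levels. By Theorem 4, the model determines its factors up to order and renumbering of levels, among tables with at least five levels per factor.

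**Example 3 (two-way tables).** Let $m=2$ and $I_1\ne I_2$. The antichain gives only $G$. For the chain $1\succ2$, the subspaces in Theorem 3 correspond to invariant binary codes of length $I_1$ containing the constants. There are two such codes for odd $I_1$ and three for even $I_1$. The poset with one class gives $\operatorname{Sym}(X)$, and also $\operatorname{Alt}(X)$ if both $I_j$ are even. So there are exactly 6, 7 or 9 possible groups of invariance, according as zero, one or two of the $I_j$ are even.

In the last two examples the condition in (6) fails for all $i\ne j$, and the first paragraph of the proof of Corollary 1 still shows that no $c_{ij}$ is a symmetry. If Theorem 2 held, every symmetry would therefore preserve the span of the main effects.

**Example 4 (four levels).** Let $X=(\mathbb F_2^2)^m$ with $m\ge3$. Let $\mathcal E$ consist of $\emptyset$ and the sets of odd size. The space $N_E$ is spanned by the characters with support $E$. The parity of the support of $((a_j,b_j))_j$ is the nondegenerate quadratic form $\sum_j(a_j^2+a_jb_j+b_j^2)$. Its orthogonal group, acting dually on the cells, preserves the model. By Witt's theorem it maps a main-effect character to a three-factor interaction.

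**Example 5 (three levels).** Let $X=\mathbb F_3^8$. Let $\mathcal E$ consist of $\emptyset$, the singletons and the 14 blocks of the Steiner system $S(3,4,8)$. The 240 vectors
$$\pm2e_j,\qquad\pm e_a\pm e_b\pm e_c\pm e_d\quad(\{a,b,c,d\}\text{ a block})$$
form the root system $E_8$. Its reflections have entries in $\mathbb Z[1/2]$, so the Weyl group acts modulo 3. The roots reduce to exactly the nontrivial characters spanning the complexified model. Hence $\mathbb F_3^8\rtimes W(E_8)$ preserves the model. The Weyl group is transitive on roots, so it mixes main effects with four-factor interactions.

## 7 Discussions

With at least five levels per factor, we have an explicit formula for the group of every label-invariant log-linear model. We also have a complete list of the groups of arbitrary label-invariant models when the numbers $|X_D|$ are distinct. This list allows exact random sampling from the group, as used in Markov chain methods. Choose $v\in S$ uniformly, and then choose each component independently and uniformly with the parity prescribed by $v$. The fibers of $\sigma$ have equal size, so the result is uniform on $\sigma^{-1}(S)$.

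Three cases are not settled here. First, when some of the numbers $|X_D|$ coincide, Theorem 2 still applies, but we have not enumerated all groups in its interval that are neither 2-closed nor contained in $W(\mathcal P)$. Second, with three or four levels, Theorem 1 gives the exact form of a group only when it is 2-closed. For other groups it gives an upper bound and information on the orbits on pairs.

Third, we have excluded binary factors, although [13] allows one. They lead to new groups. On a $2\times3$ table, the primitive group $\operatorname{PGL}_2(5)$ contains $G$ and is not basic. If all factors are binary, then $\mathbb F_2^m\rtimes K$ contains $G$ for every $K\le\operatorname{GL}_m(2)$. An extension to binary tables would therefore have to accommodate arbitrary linear groups over $\mathbb F_2$, or impose further conditions on the model.
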